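\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rd}{\mathcal{D}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Rotation Numbers on Odd-Dimensional Spheres\\
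and Rigidity of Approximate Conjugacies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maps without periodic points which are uniform limits of topological
conjugates of rotations. We show that such a rotation of an odd-dimensional
sphere is a limit of conjugates of another rotation only if the two have the
same eigenvalues. More generally, to an element of a torus acting on a compact
manifold we attach a divisor, which lists its angles on the one-dimensional
orbits with Euler characteristics as multiplicities. We prove that this divisor
survives conjugation and passage to the limit. In particular, for a free circle
action whose quotient has nonzero Euler characteristic, the irrational angle of
an aperiodic Anosov--Katok map is a topological invariant, up to sign. Finally,
we prove a version of Naishul's theorem in every even dimension, for conjugacies
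which respect a foliation by invariant spheres.
\end{abstract}

\tableofcontents

\newpage

\section*{Introduction}
\addcontentsline{toc}{part}{Introduction}

The rotation number of a circle homeomorphism is both continuous and, up to
sign, invariant under conjugacy. In higher dimensions its usual substitutes
measure how orbits wind around loops in the phase space. They give no
information on a simply connected manifold, although such manifolds carry many
rotations. Limits of conjugates of these rotations are a main source of examples
in smooth dynamics; see \cite{AK70}, \cite{FH77} and \cite{FK04}. They include
minimal diffeomorphisms of all odd-dimensional spheres.

Our model examples are the rotations
\[
R_\alpha(z_1,\dots,z_n)=
\bigl(e^{2\pi i\alpha_1}z_1,\dots,e^{2\pi i\alpha_n}z_n\bigr)
\]
of the unit sphere $S^{2n-1}\subset\C^n$, with every $\alpha_j$ irrational. We
say that $f$ is \emph{approximately conjugate} to $g$ if $h_kfh_k^{-1}\to g$
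uniformly for some homeomorphisms $h_k$. This is the one-sided form of the weak
approximate conjugacy of Lin and Matui \cite{LM05}. They asked when two
irrational rotations of the circle are related in this way, and answered the
question with the rotation number. To our knowledge the same question has been
open on $S^{2n-1}$ for every $n\geq 2$. Irrational eigenvalues are invariants of
\emph{exact} conjugacy by Kuiper and Robbin \cite{KR73}, but orbit closures,
from which one reads them off, are not retained in a limit. Indeed, on the
two-torus every translation is a limit of conjugates of any given translation
of infinite order.

We will prove that \emph{$R_\alpha$ is approximately conjugate to $R_\beta$ if
and only if $\alpha$ and $\beta$ agree modulo one up to order and signs}. The
method applies to any smooth torus action on a compact manifold. For instance,
let $S_t$ be a free circle action on $M$ whose quotient has nonzero Euler
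characteristic. Then the closures of the conjugacy classes of $S_\alpha$ and
$S_\beta$, whose smooth versions are the spaces $\mathcal A_\alpha$ and
$\mathcal A_\beta$ of Fayad and Katok \cite[\S 2.3]{FK04}, have no aperiodic map
in common unless $\alpha=\pm\beta$.

\medskip
The argument is laid out as follows.

In Section~\ref{sec-index} we recall the equivariant fixed point index with one
parameter, due to Dold \cite{Dol74} and Ulrich \cite{Ulr88}.

In Section~\ref{sec-invariants} we use it to count, modulo a prime $p$, the
circles of $p$-cycles which occur in a path of maps. Passing to the cyclic
product in order to count cycles goes back to Fuller \cite{Ful67}. Invariants of
this kind for families appear in \cite{GN94}, \cite{KW10} and \cite{MP22}, and
in bifurcation theory \cite{IV03}. What we add is to apply the count to paths
between consecutive iterates of one map. This gives a sequence of conjugacy
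invariants, each of which is locally constant.

In Section~\ref{sec-rotations} we compute these invariants for rotations. The
answer is expressed by partial sums of the harmonic series modulo $p$.

In Section~\ref{sec-angles} we show that these sums determine the angles.

In Section~\ref{sec-approx} we deduce our main result,
Theorem~\ref{thm-main}, and the two statements above. We also obtain uncountably
many minimal, uniquely ergodic diffeomorphisms of each odd-dimensional sphere,
none of which is approximately conjugate to another.

Section~\ref{sec-naishul} concerns fixed points. Naishul \cite{Nai83} proved
that the angle of an indifferent fixed point of a holomorphic or area preserving
germ of the plane is a topological invariant. The extensions in \cite{GLP96},
\cite{Pon09} and \cite{LRT16} detect angles by the winding of orbits. We show
that all the angles at an elliptic fixed point in $\R^{2n}$, if they are
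irrational, are preserved by conjugacies which respect invariant spheres. This is
only a partial extension. We do not settle whether the hypothesis on spheres can
be dropped for holomorphic or symplectic germs, and we show that it cannot be
dropped for volume preserving ones.

The main symbols are collected in a table after the last section.

\begin{convention}
All maps are continuous, and convergence of maps is uniform. A map is
\emph{aperiodic} if it has no periodic points. We put $\T=\R/\Z$ and write tori
additively. The letter $p$ denotes an odd prime, and $G$ is the cyclic group of
order $p$ with a fixed generator $\tau$. We identify $G$ with $\F_p$ by
$\tau^c\mapsto c$.
\end{convention}

\newpage
\part{Counting Cycles.}

\section{The Equivariant Index.}
\label{sec-index}

Nothing in this section is new. We include the details that later computations
rely on.

\subsection{The Degree with One Parameter.}

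Let $W$ be a finite dimensional real representation of $G$, and let $G$ act
trivially on $\R$. A \emph{local map} is an equivariant map
$\Phi\colon\Omega\to W$ with compact zero set, where
$\Omega\subset\R\times W$ is open and invariant. The Pontryagin--Thom collapse
turns $\Phi$ into an equivariant map $S^{\R\oplus W}\to S^W$ of one point
compactifications. Its stable class $[\Phi]$ lies in the first equivariant
stable stem $\pi_1^G$. This group is given by the splitting theorem of Segal
\cite{Seg71} and tom Dieck \cite[Chapter II]{tD87}, which here reads as follows.

\begin{theorem}
\label{thm-splitting}
There is an isomorphism
\[
\pi_1^G\cong\pi_1^s\oplus\Omega_1^{\mathrm{fr}}(BG)
\cong\Z/2\oplus\bigl(\Z/2\oplus H_1(BG;\Z)\bigr).
\]
If $G$ acts trivially on $W$, then $[\Phi]$ lies in $\pi_1^s$. If $\Phi$ is
smooth, $0$ is a regular value, and $G$ acts freely on $Z=\Phi^{-1}(0)$, then
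$[\Phi]$ lies in $\Omega_1^{\mathrm{fr}}(BG)$. It is then the class of the framed
curve $Z/G$ with the covering $Z\to Z/G$.
\end{theorem}

We let $\deg\Phi\in\F_p$ be the component of $[\Phi]$ in $H_1(BG;\Z)=G$. It has
the following properties, because $[\Phi]$ has them.
\begin{itemize}
\item It depends only on the germ of $\Phi$ along the zero set. It vanishes if
that set is empty, and it is additive when that set is split into disjoint
compact invariant parts.
\item It is unchanged by equivariant homotopies whose zeros form a compact subset
of $[0,1]\times\Omega$, and by increasing affine changes of the variable in
$\R$.
\item If $L$ is an equivariant automorphism of a representation $W'$, then
$\deg(\Phi\times L)=\sign(\det L)\deg\Phi$.
\end{itemize}
For the last property, note that the nontrivial irreducible representations of
$G$ are of complex type. So $L$ can be deformed equivariantly either to the
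identity or to a reflection in one trivial coordinate.

Only one degree has to be computed by hand.

\begin{lemma}
\label{lem-model}
Let $\tau$ act on $\C$ as multiplication by $e^{2\pi ik/p}$, and let
\[
\Phi(t,w)=w-e^{2\pi it}\frac{w}{|w|},\qquad |t|<\tfrac12,\quad w\neq0 .
\]
With a suitable sign convention for $\deg$, which we fix from now on,
$\deg\Phi=k^{-1}$ if $p\nmid k$, and $\deg\Phi=0$ if $p\mid k$.
\end{lemma}
\begin{proof}
If $p\mid k$ the action is trivial. Otherwise $G$ acts freely on the zero set
$Z=\{t=0,\ |w|=1\}$, and $0$ is a regular value. The orientation of $Z$ as a
preimage does not depend on $k$, so up to one overall sign we may take it to be
counterclockwise. The loop $Z/G$ lifts to the arc from $1$ to $e^{2\pi i/p}$. Its
end is $\tau^c\cdot1$, where $ck\equiv1\pmod p$.
\end{proof}

\subsection{The Index on Neighborhood Retracts.}

A $G$-space $E$ is a \emph{$G$-ENR} if there are an open invariant set $U$ in a
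representation $W$ and equivariant maps $i\colon E\to U$ and $r\colon U\to E$
with $ri=\id$. Without the group this is the usual notion of a Euclidean
neighborhood retract (ENR).

Let $\Omega\subset\R\times E$ be open and invariant, and let
$F\colon\Omega\to E$ be equivariant. Assume that
$\Fix F=\{(t,z):F(t,z)=z\}$ is compact. We put
\[
\ind F=\deg\bigl((t,x)\mapsto x-iF(t,rx)\bigr).
\]
The zeros of this local map are the points $(t,iz)$ with $(t,z)\in\Fix F$. So the
index is local, additive and homotopy invariant in the same sense as the degree.
If $L$ is an equivariant endomorphism of $W'$ without the eigenvalue $1$, then on
$E\times W'$ we have
\begin{equation}
\label{eq-product}
\ind(F\times L)=\sign\det(\id-L)\cdot\ind F .
\end{equation}

\begin{lemma}
\label{lem-restriction}
The index does not depend on $W$, $i$ and $r$. If $E'\subset E$ is an invariant
$G$-ENR and $F(\Omega)\subset E'$, then $F$ has the same index as its
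restriction $\Omega\cap(\R\times E')\to E'$.
\end{lemma}
\begin{proof}
This is Dold's commutativity argument. Choose any $W'$, $i'$, $r'$ for $E'$; the
first assertion is the case $E'=E$ of the second. Put $u_t(x)=i'F(t,rx)$ and
$v(y)=ir'(y)$. The two indices are the degrees of $x-vu_tx$ and of $y-u_tvy$.
Consider the local map
\[
\Psi(t,x,y)=(x-vy,\ y-u_tx).
\]
The homotopy $\bigl(x-(1-s)vy-s\,vu_tx,\ y-u_tx\bigr)$ does not move the zero
set, and at $s=1$ it is defined for all $y\in W'$. We follow it by
$\bigl(x-vu_tx,\ y-(1-s)u_tx\bigr)$, whose zeros form a compact set. Thus
$\deg\Psi$ is the degree of $x-vu_tx$. Next restrict $\Psi$ to the open set where
$u_tvy$ is defined, which contains its zeros. The same two homotopies, with the
roles of $x$ and $y$ exchanged, show that $\deg\Psi$ is the degree of
$y-u_tvy$.
\end{proof}

In particular the index is invariant under equivariant homeomorphisms, and it
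may be computed in any invariant open subset of $E$ which contains the fixed
points.

\section{Invariants of Aperiodic Maps.}
\label{sec-invariants}

Throughout this section $X$ is a compact ENR, for example a compact manifold.

\subsection{Cycles in a Path of Maps.}

We call a map $f\colon X\to X$ \emph{$p$-free} if $f^p$ has no fixed points. This
is an open condition. Index the factors of $X^p$ by $\Z/p$ and let
$(\tau z)_j=z_{j+1}$. Then $X^p$ is a $G$-ENR.

\begin{definition}
\label{def-I}
Let $\gamma=(f_t)_{0\leq t\leq1}$ be a path of self-maps of $X$ whose two ends
are $p$-free. Its \emph{Fuller map} is
\[
F_\gamma\colon(0,1)\times X^p\to X^p,\qquad F_\gamma(t,z)_j=f_t(z_{j-1}),
\]
and we put $I_p(\gamma)=\ind F_\gamma\in\F_p$.
\end{definition}

A point $(t,z)$ lies in $\Fix F_\gamma$ exactly when $z$ is an orbit of $f_t$ of
period $1$ or $p$. There are none near $t=0$ and $t=1$, so $\Fix F_\gamma$ is
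compact.

\begin{lemma}
\label{lem-paths}
The number $I_p(\gamma)$ has the following properties.
\begin{enumerate}
\item It vanishes if every $f_t$ is $p$-free, and it is unchanged by homotopies
through paths with $p$-free ends.
\item It is additive under concatenation at a $p$-free map, and it changes sign
when the path is reversed.
\item It takes the same value on freely homotopic loops based at $p$-free maps.
\item If $h\colon X\to Y$ is a homeomorphism, then
$I_p(h\gamma h^{-1})=I_p(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is immediate. The fixed set of a concatenation $\gamma*\gamma'$ splits in
two compact parts. The first has the index of $\gamma$ followed by a constant
path, which is $I_p(\gamma)$ by part 1. The second has index $I_p(\gamma')$ for
the same reason. If $\bar\gamma$ is the reversed path, then $\gamma*\bar\gamma$
contracts to a constant path. This proves part 2. If $\lambda$ and $\lambda'$ are
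freely homotopic, then $\lambda$ is homotopic with fixed ends to a loop
$\delta*\lambda'*\bar\delta$, which gives part 3. Part 4 follows from
Lemma~\ref{lem-restriction}.
\end{proof}

\subsection{Paths between Iterates.}

For $m\geq1$ let $\mathcal U_{p,m}$ be the set of maps $f\colon X\to X$,
homotopic to the identity, for which $f^m$, $f^{m+1}$ and $f^{m+2}$ are $p$-free.
An aperiodic map homotopic to the identity belongs to all of these sets.

\begin{definition}
\label{def-kappa}
Let $f\in\mathcal U_{p,m}$, and let $\gamma=(f_t)$ be a path from the identity to
$f$. Write $f^j\gamma$ for the path $(f^j\circ f_t)$ from $f^j$ to $f^{j+1}$. We
put
\[
\kappa_{p,m}(f)=I_p(f^{m+1}\gamma)-I_p(f^m\gamma)\in\F_p .
\]
\end{definition}

\begin{proposition}
\label{prop-kappa}
The number $\kappa_{p,m}(f)$ does not depend on $\gamma$, and it is invariant
under topological conjugacy. The set $\mathcal U_{p,m}$ is open, and
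$\kappa_{p,m}$ is locally constant on it.
\end{proposition}
\begin{proof}
Let $\gamma'$ be a second path and let $\lambda=\gamma'*\bar\gamma$. For $j=m$
and $j=m+1$ we have $I_p(f^j\gamma')-I_p(f^j\gamma)=I_p(f^j\lambda)$. The loops
$f^m\lambda$ and $f^{m+1}\lambda$ are freely homotopic, since $f^m$ and $f^{m+1}$
are homotopic. So the two corrections cancel. Invariance under conjugacy now
follows from part 4 of Lemma~\ref{lem-paths}.

Let $i$ and $r$ present $X$ as an ENR. If $g$ is close to $f$, then the maps
$g_s=r\bigl((1-s)\,if+s\,ig\bigr)$ join $f$ to $g$ and are all close to $f$.
Hence they lie in $\mathcal U_{p,m}$. Let $\gamma_s$ be $\gamma$ followed by
$t\mapsto g_{st}$. For $j=m$ and $j=m+1$ the paths $g_s^j\gamma_s$ form a
homotopy with $p$-free ends. So $\kappa_{p,m}(g)=\kappa_{p,m}(f)$.
\end{proof}

\newpage
\part{Rotations.}

\section{The Invariants of a Rotation.}
\label{sec-rotations}

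\subsection{The Rotation Divisor.}

Let $T$ be a torus. A \emph{finite $T$-complex} is a space obtained from the
empty set by attaching finitely many cells $T/H\times D^k$, one after another,
along equivariant maps of $T/H\times\partial D^k$. Here $H$ is a closed subgroup,
called the type of the cell. Such a space is a compact ENR, by the adjunction
theorem for neighborhood retracts \cite{Bor67}. By Illman's theorem \cite{Ill83},
every compact manifold with a smooth action of $T$ is a finite $T$-complex. We
call the map by which an element $a\in T$ acts a \emph{rotation}, and we denote
it by $a$ as well. Its $m$-th iterate is $ma$.

Let $X$ be a finite $T$-complex. The stabilizer of a one-dimensional orbit is the
kernel of a nonzero character $\omega\colon T\to\T$, which is unique up to sign.
The element $a$ turns this orbit through the angle $\omega(a)$. We let
$e(\omega)$ be the sum of $(-1)^k$ over the cells of type $\ker\omega$.
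Equivalently, $e(\omega)$ is the Euler characteristic with compact supports of
the space of orbits whose stabilizer is $\ker\omega$. In sums over characters we
take one member of each pair $\pm\omega$.

\begin{definition}
\label{def-divisor}
Consider the free abelian group on symbols
$\langle\theta\rangle=\langle-\theta\rangle$, where $\theta\in\T$ is irrational.
The \emph{rotation divisor} of $a\in T$ is the element
\[
\rd(a)=\sum_{\omega(a)\notin\Q/\Z}e(\omega)\,\langle\omega(a)\rangle .
\]
\end{definition}

\begin{example}
\label{ex-divisors}
The one-dimensional orbits of $\T^n$ on $S^{2n-1}$ are the $n$ coordinate
circles. So $\rd(R_\alpha)$ is the sum of the $\langle\alpha_j\rangle$ with
$\alpha_j$ irrational. For a smooth free circle action $S_t$ on a compact
manifold $M$ we have $\rd(S_\alpha)=\chi(M/\T)\langle\alpha\rangle$ if $\alpha$
is irrational, and $\rd(S_\alpha)=0$ otherwise.
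\end{example}

\subsection{A Single Orbit.}

Define a step function $H_p\colon\T\to\F_p$ by
\begin{equation}
\label{eq-H}
H_p(u)=\sum_{1\leq k\leq pu}k^{-1},\qquad 0\leq u<1 .
\end{equation}
Since $p$ is odd, $\sum_{k=1}^{p-1}k^{-1}=0$. Hence $H_p$ has no jump at $0$. It
jumps by $k^{-1}$ at $k/p$ when $p\nmid k$, and it is locally constant elsewhere.
The same identity gives $H_p(-u)=H_p(u)$ whenever $pu\neq0$ in $\T$.

\begin{lemma}
\label{lem-orbit}
Let $\gamma$ be a path of translations $x\mapsto x+u_t$ of $\T^d$, with
$pu_0\neq0$ and $pu_1\neq0$. If $d\geq2$ then $I_p(\gamma)=0$. If $d=1$ then
$I_p(\gamma)=H_p(u_1)-H_p(u_0)$.
\end{lemma}
\begin{proof}
If $d\geq2$, the path $u_t$ can be moved, with fixed ends, off the finite set
$\{pu=0\}$. All the translations are then $p$-free.

Let $d=1$. By Lemma~\ref{lem-paths} we may make the path linear, reverse it if
necessary, and cut it into pieces. So it suffices to find the index of the family
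$u=k/p+t$ for $t$ near $0$. Its cycles occur at $t=0$, and they form the circle
$z_j=x+jk/p$, $x\in\T$. Near this circle we use the coordinates
\[
z_j=x+jk/p+y_j,\qquad y\in W_0=\Bigl\{y\in\R^p:\sum y_j=0\Bigr\},
\]
with $y$ small. In them
\[
\tau(x,y)=(x+k/p,\ \tau y),\qquad F_\gamma(t,x,y)=(x+t,\ \tau^{-1}y).
\]
The determinant of $\id-\tau^{-1}$ on $W_0$ is $p>0$. By \eqref{eq-product}, the
index is that of the family $x\mapsto x+t$ on a circle which $\tau$ turns through
$k/p$. Embed this circle in $\C$ as the unit circle, with the radial retraction.
By Lemma~\ref{lem-model} the index is $k^{-1}$ if $p\nmid k$ and $0$ otherwise.
In both cases it is the jump of $H_p$ at $k/p$.
\end{proof}

\subsection{Summing over the Cells.}

For a finite $T$-complex $X$ we put
\begin{equation}
\label{eq-E}
E_p(a)=\sum_\omega e(\omega)H_p\bigl(\omega(a)\bigr).
\end{equation}

\begin{proposition}
\label{prop-formula}
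If $\gamma=(a_t)$ is a path in $T$ whose ends are $p$-free on $X$, then
$I_p(\gamma)=E_p(a_1)-E_p(a_0)$. Consequently, if the rotation $a$ lies in
$\mathcal U_{p,m}$, then
\[
\kappa_{p,m}(a)=E_p\bigl((m+2)a\bigr)-2E_p\bigl((m+1)a\bigr)+E_p(ma).
\]
\end{proposition}
\begin{proof}
By assumption neither $pa_0$ nor $pa_1$ lies in the type $H$ of any cell. In
particular each $T/H$ is a torus of positive dimension. Write
$X=A\cup(T/H\times D^k)$, where the last cell is attached to the complex $A$. By
induction and Lemma~\ref{lem-orbit} it is enough to show that
\begin{equation}
\label{eq-cell}
I_p(\gamma)=I_p(\gamma|_A)+(-1)^kI_p(\gamma|_{T/H}).
\end{equation}
For $k=0$ the union is disjoint and this is additivity. Let $k\geq1$. For
$0\leq s\leq1$ let $\phi_s\colon X\to X$ be the identity on $A$, and on the cell
let
\[
\phi_s(x,y)=
\begin{cases}
\bigl(x,(1+s)y\bigr)&\text{if }(1+s)|y|\leq1,\\
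\bigl(x,y/|y|\bigr)&\text{otherwise.}
\end{cases}
\]
These maps commute with $T$, and $\phi_0=\id$.

For $t\in\{0,1\}$ the map $a_t\phi_s$ is $p$-free. On $A$ this is the
assumption. A point $(x,y)$ of the open cell is sent by the $p$-th iterate either
into $A$, or to a point of the open cell with first coordinate $x+pa_t\neq x$. So
we may replace $\gamma$ by the path $(a_t\phi_1)$.

Under $a_t\phi_1$ every point of the open cell with $y\neq0$ eventually falls
into $A$. Hence the fixed set of the Fuller map consists of two compact parts,
one over $A^p$ and one over $(T/H\times\{0\})^p$. Since $\phi_1$ retracts a
neighborhood of $A$ onto $A$, the first part has index $I_p(\gamma|_A)$ by
Lemma~\ref{lem-restriction}. Near the second part, the Fuller map is the product
of the Fuller map of $\gamma|_{T/H}$ with the linear map $2\tau^{-1}$ of
$(\R^k)^p$. We have $\det(\id-2\tau^{-1})=(1-2^p)^k$, so \eqref{eq-cell} follows
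from \eqref{eq-product}.

For the last formula, join $0$ to $a$ by a path in $T$ and use
Definition~\ref{def-kappa}.
\end{proof}

\begin{remark}
The simplest case can be seen directly. Let $S_t$ be the Hopf action on $S^3$,
with generating vector field $\xi$, and let $p=3$. As $t$ crosses $1/3$ the count
is $\chi(S^2)=2\in\F_3$. This reflects the fact that $\xi$ and $-\xi$ are not
homotopic as nonvanishing vector fields on the lens space $L(3,1)$.
\end{remark}

\section{Recovering the Angles.}
\label{sec-angles}

\subsection{Independence of Harmonic Sums.}

The jumps of the different terms of \eqref{eq-E} can cancel when the angles are
rationally related. We show that they cannot all cancel.

\begin{lemma}
\label{lem-independence}
Let $\theta_1,\dots,\theta_r\in\T$ be irrational, with $r\geq1$ and
$\theta_i\neq\pm\theta_j$ for $i\neq j$. Let $e_1,\dots,e_r$ be nonzero integers.
Then for every sufficiently large prime $p$ the sequence
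\[
\sum_{j=1}^re_jH_p(m\theta_j),\qquad m=1,2,\dots,
\]
is not periodic.
\end{lemma}
\begin{proof}
Let $K\subset\T^r$ be the closed subgroup generated by
$\theta=(\theta_1,\dots,\theta_r)$, and let $K_0$ be its identity component. The
coordinates $\omega_j\colon K\to\T$ are nontrivial on $K_0$, and
$\omega_i\neq\pm\omega_j$ for $i\neq j$. Let $S$ be the identity component of
$\ker\omega_1$, and let $J$ be the set of $j$ for which $\omega_j$ vanishes on
$S$. The group $K/S$ has dimension one, so we can identify it with $\T\times C$,
where $C$ is finite. For $j\in J$ we have
\[
\omega_j(x,c)=n_jx+\psi_j(c),
\]
where $n_j$ is a nonzero integer and $\psi_j$ is a character of $C$. Replacing
$\omega_j$ by $-\omega_j$ does not change the sequence, so we assume $n_j>0$. The
pairs $(n_j,\psi_j)$ are distinct.

\smallskip
\emph{Step 1. An integer which is not zero.} Let $N=|C|\prod_{j\in J}n_j$ and
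$Q=\frac1N\Z/\Z$. For $(x,c)\in Q\times C$ put
\[
\Psi(x,c)=\sum_{j\in J,\ \omega_j(x,c)=0}e_j\frac{N}{n_j}\in\Z .
\]
Let $n$ be the least of the $n_j$. For given $j$ and $c$, the solutions
$x\in\T$ of $\omega_j(x,c)=0$ lie in $Q$ and form a coset of
$\frac1{n_j}\Z/\Z$. The sum of $e^{2\pi inx}$ over this coset is $0$ if $n_j>n$,
and it is $ne^{-2\pi i\psi_j(c)}$ if $n_j=n$. Therefore
\[
\sum_{x\in Q}\Psi(x,c)e^{2\pi inx}
=N\sum_{j\in J,\ n_j=n}e_je^{-2\pi i\psi_j(c)} .
\]
Distinct characters of $C$ are linearly independent. So $\Psi(x_0,c_0)\neq0$ for
some $(x_0,c_0)$. From now on $p$ is any odd prime which does not divide
$N\Psi(x_0,c_0)$.

\smallskip
\emph{Step 2. A jump which is not zero.} Let $\bar z=(x_0+1/p,c_0)$. For $j\in J$
we have $\omega_j(\bar z)=\omega_j(x_0,c_0)+n_j/p$, and the order of the first
term divides $N$. Hence $p\,\omega_j(\bar z)=0$ exactly when
$\omega_j(x_0,c_0)=0$. In that case $\omega_j(\bar z)=n_j/p$, where $H_p$ jumps
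by $n_j^{-1}$. It follows that the function
\[
x\mapsto\sum_{j\in J}e_jH_p\bigl(\omega_j(x,c_0)\bigr)
\]
jumps at $x_0+1/p$ by $N^{-1}\Psi(x_0,c_0)$, which is not zero in $\F_p$.

\smallskip
\emph{Step 3. Conclusion.} For $j\notin J$ the character $\omega_j$ is nontrivial
on the torus $S$. So $\bar z$ has a lift $z\in K$ with $p\,\omega_j(z)\neq0$ for
all $j\notin J$. For these $j$ the function $H_p\circ\omega_j$ is constant near
$z$. The projection $K\to K/S$ is open. By Step 2, the component $z+K_0$
therefore contains nonempty open sets $O_+$ and $O_-$ on which
$\sum_{j=1}^re_jH_p\circ\omega_j$ takes two different constant values.

Suppose that the sequence has a period $P$. We may take $P$ divisible by
$|K/K_0|$. Then the positive multiples of $P\theta$ are dense in $PK=K_0$. Choose
$m\geq1$ with $m\theta\in O_+$, and then $l\geq1$ with $(m+lP)\theta\in O_-$. The
terms of the sequence with indices $m$ and $m+lP$ differ, which is a
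contradiction.
\end{proof}

\subsection{Converging Sequences of Rotations.}

\begin{proposition}
\label{prop-recover}
Let $X$ be a finite $T$-complex and $X'$ a finite $T'$-complex. Let $a_k\to a$ in
$T$ and $b_k\to b$ in $T'$. Assume that for each $p$ and $m$ the numbers
$\kappa_{p,m}(a_k)$ and $\kappa_{p,m}(b_k)$ are defined and equal for all large
$k$. Then $\rd(a)=\rd(b)$.
\end{proposition}
\begin{proof}
Only finitely many characters have $e(\omega)\neq0$. After passing to a
subsequence, for each of them $\omega(a_k)$ is either constant or tends to
$\omega(a)$ strictly from one side. We arrange the same for $b_k$.

Fix $p$. For each $m\geq1$ the value $H_p\bigl(m\omega(a_k)\bigr)$ is then
independent of $k$ for large $k$. If $\omega(a)$ is irrational, this eventual
value is $H_p\bigl(m\omega(a)\bigr)$. If $\omega(a)$ is rational, it is the value
or a one-sided limit of $H_p$ at $m\omega(a)$, with the side independent of $m$.
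In the rational case it is therefore periodic in $m$.

Write $\rd(a)-\rd(b)=\sum_{j=1}^re_j\langle\theta_j\rangle$ with distinct symbols
and nonzero coefficients. Let $E_p'$ be the function \eqref{eq-E} for $X'$. We
have shown that
\[
u(m)=\lim_{k\to\infty}\bigl(E_p(ma_k)-E_p'(mb_k)\bigr)
\]
differs from $\sum_je_jH_p(m\theta_j)$ by a periodic sequence. By
Proposition~\ref{prop-formula} and the hypothesis, $u(m+2)-2u(m+1)+u(m)=0$ for
all $m\geq1$. So $u$ is an arithmetic progression in $\F_p$, and it has period
$p$. Thus $\sum_je_jH_p(m\theta_j)$ is periodic for every $p$. By
Lemma~\ref{lem-independence}, $r=0$.
\end{proof}

\newpage
\part{Rigidity.}

\section{Approximate Conjugacies.}
\label{sec-approx}

\subsection{The Main Theorem.}

\begin{definition}
\label{def-limit}
Let $X$ be a finite $T$-complex and let $a\in T$. A map $f\colon Y\to Y$ is a
\emph{limit of rotations with parameter $a$} if there are elements $a_k\to a$ of
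$T$ and homeomorphisms $h_k\colon X\to Y$ such that $h_ka_kh_k^{-1}\to f$.
\end{definition}

Every rotation is of this kind. So is every map produced by the method of Anosov
and Katok, in which the $a_k$ have finite order.

\begin{theorem}
\label{thm-main}
Let $f$ and $g$ be aperiodic limits of rotations with parameters $a$ and $b$,
possibly for different torus actions. Then $\rd(a)=\rd(b)$ in each of the
following cases.
\begin{enumerate}
\item There are maps $f_k\to f$ and $g_k\to g$ such that $f_k$ is topologically
conjugate to $g_k$ for each $k$. This includes the cases where $f=g$, where $f$
is conjugate to $g$, and where $f$ is approximately conjugate to $g$.
\item The maps $f$ and $g$ are joined by a path of aperiodic maps.
\end{enumerate}
\end{theorem}
\begin{proof}
Nearby self-maps of a compact ENR are homotopic, so $f$ and $g$ are homotopic to
the identity. Being aperiodic, they lie in every $\mathcal U_{p,m}$. Fix $p$ and
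$m$. By Proposition~\ref{prop-kappa}, in case 1 we have
\[
\kappa_{p,m}(f)=\kappa_{p,m}(f_k)=\kappa_{p,m}(g_k)=\kappa_{p,m}(g)
\]
for large $k$. In case 2 the function $\kappa_{p,m}$ is constant along the path,
so again $\kappa_{p,m}(f)=\kappa_{p,m}(g)$.

Let $a_k\to a$ and $b_k\to b$ be as in Definition~\ref{def-limit}. By the same
proposition, for large $k$ the numbers $\kappa_{p,m}(a_k)$ and
$\kappa_{p,m}(b_k)$ are defined, and they equal $\kappa_{p,m}(f)$ and
$\kappa_{p,m}(g)$ respectively. Proposition~\ref{prop-recover} completes the
proof.
\end{proof}

Thus an aperiodic limit of rotations has a well defined divisor
$\rd(f)=\rd(a)$. On the circle this is Poincar\'e's rotation number, up to sign.

\subsection{Spheres.}

\begin{theorem}
\label{thm-spheres}
Let $B\in O(2n)$ have no root of unity among its eigenvalues. Let $A_k\in O(2n)$,
and let $h_k$ be homeomorphisms of $S^{2n-1}$ with $h_kA_kh_k^{-1}\to B$. Then
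the eigenvalues of $A_k$ converge to those of $B$, with multiplicities. In
particular, $A\in O(2n)$ is approximately conjugate to $B$ on $S^{2n-1}$ if and
only if $A$ and $B$ are conjugate in $O(2n)$.
\end{theorem}
\begin{proof}
The map $B$ is aperiodic on the sphere. So for large $k$ the map $A_k^2$ has no
fixed point there, and $\pm1$ are not eigenvalues of $A_k$. After orthogonal
conjugations we may assume that $B=R_\beta$ and $A_k=R_{\alpha^k}$. Let $\alpha$
be a limit point of $\alpha^k$ in $\T^n$. Then $B$ is a limit of rotations with
parameter $\alpha$, and also with parameter $\beta$. By Theorem~\ref{thm-main}
and Example~\ref{ex-divisors},
\[
\sum_{\alpha_j\notin\Q/\Z}\langle\alpha_j\rangle
=\sum_{j=1}^n\langle\beta_j\rangle .
\]
Hence every $\alpha_j$ is irrational, and $\alpha$ agrees with $\beta$ up to
order and signs.
\end{proof}

Some condition on the eigenvalues is needed. Cappell and Shaneson \cite{CS81}
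found orthogonal maps of finite order which are topologically but not linearly
conjugate. Passing to one point compactifications, and suspending if necessary,
gives such pairs on odd-dimensional spheres.

\subsection{Circle Actions.}

Let $S_t$ be a smooth circle action on a compact manifold $M$. For $q\geq1$ let
$e_q$ be the number $e(\omega)$ for the character $\omega(t)=qt$. If the action
has no fixed points, then $\sum e_q=\chi(M/\T)$. If it is free, then only $e_1$
can be nonzero.

\begin{theorem}
\label{thm-circle}
Assume that some $e_q$ is nonzero, and let $q$ be the least such index. Let $f$
and $g$ be aperiodic limits of rotations of this action, with parameters $\alpha$
and $\beta$, where $\alpha$ is irrational. If $f$ is approximately conjugate to
$g$, then $q\beta=\pm q\alpha$ in $\T$. In particular, if the action is free and
$\chi(M/\T)\neq0$, then $\beta=\pm\alpha$.
\end{theorem}
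\begin{proof}
The symbols $\langle l\alpha\rangle$, $l\geq1$, are distinct, so
$\rd(S_\alpha)\neq0$. By Theorem~\ref{thm-main}, $\beta$ is irrational and
$\sum e_l\langle l\alpha\rangle=\sum e_l\langle l\beta\rangle$. Hence
$q\alpha=\pm l\beta$ and $q\beta=\pm l'\alpha$ for some $l,l'\geq q$. Then
$q^2\alpha=\pm ll'\alpha$, and so $l=l'=q$.
\end{proof}

Every limit of conjugates of one rational rotation is periodic. Taking $f=g$ in
Theorem~\ref{thm-circle} therefore gives the statement about
$\mathcal A_\alpha$ and $\mathcal A_\beta$ made in the Introduction.

\begin{remark}
The hypothesis on the $e_q$ cannot be dropped. On $\T^2$ let $S_t$ be the
translation by $(t,0)$, and let $\alpha$ be irrational. For all integers $j$ and
$l$, an element of $SL_2(\Z)$ conjugates $S_\alpha$ to the translation by
$(\alpha+jl\alpha,\,l\alpha)$. Choose $l\neq0$ with $l\alpha$ small, and then
choose $j$. This shows that $S_\alpha$ is approximately conjugate to every
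$S_\beta$.
\end{remark}

\begin{corollary}
\label{cor-minimal}
Let a closed connected manifold $M$ carry a smooth free circle action with
$\chi(M/\T)\neq0$; for example, let $M=S^{2n-1}$. Then $M$ has uncountably many
minimal, uniquely ergodic $C^\infty$ diffeomorphisms, none of which is
approximately conjugate to another.
\end{corollary}
\begin{proof}
Let $\mathcal A$ be the closure in $\operatorname{Diff}^\infty(M)$ of the set of
smooth conjugates of all the $S_t$. It is a Baire space. Fathi and Herman
\cite{FH77} proved that the minimal, uniquely ergodic maps form a residual subset
$\mathcal R\subset\mathcal A$. On $\mathcal R$ the whole family
$\kappa=(\kappa_{p,m})$ is defined. By Proposition~\ref{prop-kappa}, if one
element of $\mathcal R$ is approximately conjugate to another, then they have the
same $\kappa$. So it suffices to show that each set
$\{f\in\mathcal R:\kappa(f)=c\}$ is nowhere dense in $\mathcal A$.

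A nonempty open subset of $\mathcal A$ contains $hS_th^{-1}$ for some $h$ and all
$t$ in an interval. Choose irrational $\alpha\neq\pm\beta$ in this interval. By
Proposition~\ref{prop-recover}, some $\kappa_{p,m}$ takes different values at
$S_\alpha$ and $S_\beta$. One of these values is not $c_{p,m}$, and
$\kappa_{p,m}$ keeps that value on a neighborhood of the corresponding
conjugate.
\end{proof}

On $S^{2n-1}$ with $n\geq2$, the crossed product $C^*$-algebras of these
diffeomorphisms are all isomorphic \cite{TW13}, \cite{Lin14}. So these algebras
do not determine the approximate conjugacy class.

\section{Conjugacies Preserving Spheres.}
\label{sec-naishul}

\subsection{Invariance of the Derivative.}

A \emph{radial sphere} is a compact subset of $\R^{2n}\setminus\{0\}$ which meets
each ray from the origin exactly once. The projection $\pi(x)=x/|x|$ maps it
homeomorphically onto $S^{2n-1}$.

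\begin{theorem}
\label{thm-naishul}
Let $f$ and $g$ be germs of homeomorphisms of $(\R^{2n},0)$ which are
differentiable at $0$. Assume that their derivatives $A$ and $B$ are orthogonal
and have no root of unity among their eigenvalues. Let $h$ be a germ of a
homeomorphism of $(\R^{2n},0)$ with $hf=gh$. Assume that there are $f$-invariant
radial spheres $\Sigma_k$, shrinking to $0$, whose images $h(\Sigma_k)$ are
radial spheres. Then $A$ and $B$ are conjugate in $O(2n)$.
\end{theorem}
\begin{proof}
Use $\pi$ to transfer $f|_{\Sigma_k}$ and $g|_{h(\Sigma_k)}$ to maps $f_k$ and
$g_k$ of $S^{2n-1}$. These are topologically conjugate. Since
$f(x)=Ax+o(|x|)$, we have $\pi f(x)-A\pi(x)\to0$ as $x\to0$. So $f_k\to A$, and
likewise $g_k\to B$. By Theorem~\ref{thm-main} and Example~\ref{ex-divisors},
$A$ and $B$ have the same eigenvalues.
\end{proof}

A \emph{definite integral} of a germ is an invariant $C^2$ function with a
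nondegenerate minimum at $0$. Its levels foliate a punctured neighborhood of $0$
by spheres. The energy is such an integral for the time one map of a Hamiltonian
flow at a nondegenerate minimum.

\begin{corollary}
Let $f$ and $g$ be germs of diffeomorphisms of $(\R^{2n},0)$ with definite
integrals $P$ and $Q$, and assume that no eigenvalue of $Df(0)$ or $Dg(0)$ is a
root of unity. Let $h$ be a topological conjugacy from $f$ to $g$. Assume either
that $h$ maps levels of $P$ into levels of $Q$, or that $f$ has a dense orbit on
each of a sequence of levels shrinking to $0$. Then $Df(0)$ and $Dg(0)$ are
linearly conjugate.
\end{corollary}
\begin{proof}
After subtracting constants and changing coordinates linearly, both $P$ and $Q$
have the form $|x|^2+o(|x|^2)$. Then the two derivatives are orthogonal, and the
levels near $0$ are radial spheres. The function $Q\circ h$ is $f$-invariant, so
it is constant on any level of $P$ with a dense orbit. Under either assumption,
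$h$ thus embeds arbitrarily small levels of $P$ into levels of $Q$. These
embeddings are onto by invariance of domain, and Theorem~\ref{thm-naishul}
applies.
\end{proof}

\subsection{The Role of the Invariant Spheres.}

In the plane, preservation of area can replace the invariant circles
\cite{Nai83}. The familiar spiraling construction shows that preservation of
volume cannot do so in dimension four.

\begin{example}
On $\C^2$ consider the vector field
\[
\dot z_1=-\bigl(|z_1|^2+2|z_2|^2\bigr)z_1,\qquad
\dot z_2=\bigl(2|z_1|^2+|z_2|^2\bigr)z_2 .
\]
It has zero divergence and commutes with every $R_\alpha$. Let $\phi$ be the germ
of its time one map. Then $R_\alpha\phi$ is real analytic, preserves volume, and
has derivative $R_\alpha$ at $0$.

Let $z$ be near $0$. If $z_1\neq0$, the backward trajectory of $z$ reaches
$|z_1|=1$ at a unique time $-t_1(z)$. If $z_2\neq0$, the forward trajectory
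reaches $|z_2|=1$ at a unique time $-t_2(z)$. Each $t_j$ is continuous on
$\{z_j\neq0\}$, depends only on $|z_1|$ and $|z_2|$, and satisfies
$t_j\circ\phi=t_j+1$. Given $\alpha,\beta\in\R^2$, define $h$ by
\[
h(z)_j=e^{2\pi i(\beta_j-\alpha_j)t_j(z)}z_j ,
\]
with $h(z)_j=0$ when $z_j=0$. This is a homeomorphism which preserves $|z_1|$ and
$|z_2|$, and $h\circ R_\alpha\phi=R_\beta\phi\circ h$. So $h$ preserves every
small round sphere, but these spheres are not invariant under the maps, and the
angles change.
\end{example}

\newpage
\section*{List of Notations}
\addcontentsline{toc}{part}{List of Notations}

{\small
\begin{tabular}{c|c|p{3.7in}}
\textbf{Notation}&\textbf{Section}&\textbf{Meaning}\\
\hline
$G$, $\tau$&Introduction&The cyclic group of odd prime order $p$, and its
generator.\\
\hline
$R_\alpha$&Introduction&The rotation of $\C^n$ with angles
$\alpha_1,\dots,\alpha_n$.\\
\hline
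$\deg$, $\ind$&\ref{sec-index}&The equivariant degree and fixed point index with
one parameter, with values in $\F_p$.\\
\hline
$F_\gamma$&\ref{sec-invariants}&The Fuller map of a path $\gamma$.\\
\hline
$I_p(\gamma)$&\ref{sec-invariants}&The count of $p$-cycles along $\gamma$.\\
\hline
$\kappa_{p,m}$, $\mathcal U_{p,m}$&\ref{sec-invariants}&The conjugacy
invariants, and the open sets on which they are defined.\\
\hline
$e(\omega)$&\ref{sec-rotations}&The Euler characteristic of the space of orbits
with stabilizer $\ker\omega$.\\
\hline
$\rd(a)$&\ref{sec-rotations}&The rotation divisor.\\
\hline
$H_p$&\ref{sec-rotations}&The partial harmonic sum modulo $p$, as a function on
$\T$.\\
\hline
$E_p$&\ref{sec-rotations}&The sum of the functions
$e(\omega)\,H_p\circ\omega$.\\
\hline
$S_t$, $e_q$&\ref{sec-approx}&A circle action, and $e(\omega)$ for
$\omega(t)=qt$.\\
\hline
\end{tabular}
}

\end{document}
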